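\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\dth}{\frac{d\theta}{2\pi}}

\title{Hypercyclic Hankel Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Hankel operator on the Hardy space can be hypercyclic. In fact, for
every $M>1$, the hypercyclic ones form a dense $G_\delta$ subset of the Hankel
operators of norm at most $M$, in the strong operator topology. No Hankel operator
satisfies the Hypercyclicity Criterion, so Herrero's problem has a negative answer
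for a typical member of this class. We also obtain examples whose generating
function is continuous on the closed disc except at one point.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary, and $m$ for normalized
arc length on $\T$. The Hardy space $H^2$ is the closed span of
$1,\zeta,\zeta^2,\dots$ in $L^2=L^2(m)$, and $P_+:L^2\to H^2$ is the Riesz
projection. Put $\tilde f(\zeta)=f(\bar\zeta)$, and call $f$ even if $\tilde f=f$.
A Hankel operator is a bounded operator $H$ on $H^2$ whose matrix has the form
\begin{align*}
\begin{pmatrix}
\gamma_0&\gamma_1&\gamma_2&\cdots\\
\gamma_1&\gamma_2&\gamma_3&\cdots\\
\gamma_2&\gamma_3&\gamma_4&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\end{align*}
It is determined by its generating function $(H1)(z)=\sum\gamma_nz^n$. By Nehari's
theorem (see \cite{Peller}), the Hankel operators are the operators
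$H_\varphi f=P_+(\varphi\tilde f)$ with $\varphi\in L^\infty$. They are symmetric
for the bilinear form
\[
[f,g]=\int_\T f\tilde g\,dm=\sum_{j\geqslant0}\hat f(j)\hat g(j),\qquad f,g\in H^2 .
\]
Let $\mathcal B_M$ be the set of Hankel operators of norm at most $M$. The metric
$\|H1-H'1\|_2$ makes $\mathcal B_M$ complete. It defines the strong operator
topology, because the columns of a Hankel matrix are backward shifts of the first one.

An operator $T$ is hypercyclic if some orbit $\{T^nx:n\geqslant1\}$ is dense, and
weakly mixing if $T\oplus T$ is hypercyclic. B\`es and Peris \cite{BP} showed that
weak mixing is equivalent to the Hypercyclicity Criterion, the standard sufficient
condition for hypercyclicity.

Herrero \cite{Herrero} asked whether every hypercyclic operator on a Hilbert space is
weakly mixing. De la Rosa and Read \cite{DR} found a counterexample on a Banach space,
and Bayart and Matheron \cite{BM07} found one on $\ell^2$. Recently Walmsley
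\cite{Walmsley} constructed one for which every nonzero vector is hypercyclic. These
operators were designed for the purpose, and they are exceptional: a typical Hilbert
space operator in a ball of radius $M>1$ is weakly mixing \cite{GMM}.
Many Toeplitz operators are known to be hypercyclic \cite{GS,BL}. Much is also known
about the spectra of non-self-adjoint Hankel operators. Megretskii \cite{Megretskii}
found a nonzero quasinilpotent one, and Mart\'inez-Avenda\~no and Treil \cite{MT}
realized every compact set containing $0$ as a spectrum. To our knowledge, however,
it has remained open whether a Hankel operator can be hypercyclic. The usual criteria
cannot apply, since such an operator would itself be a counterexample to Herrero's
problem (Proposition \ref{nowm}). We settle the question in Theorem \ref{main1} and
Theorem \ref{main2}.

\medskip
\noindent\textbf{Main results.}
Let $M>1$. The hypercyclic operators form a dense $G_\delta$ subset of
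$\mathcal B_M$, and none of them is weakly mixing. Some of them have a generating
function which extends continuously to $\overline\D\setminus\{1\}$.
\medskip

Both statements are sharp: $M$ cannot be $1$, and the exceptional point cannot be removed.

The proof uses the following model. For a finite rank Hankel operator $A$ and an even
function $\psi\in L^\infty$, define $T=T_{A,\psi}$ on $H^2\oplus L^2$ by
\begin{align}\label{model}
T(f,g)=\bigl(Af+P_+(\psi g),\ \psi f\bigr).
\end{align}
This is the limit of the Hankel operators $A+H_{\zeta^N\psi}$ as $N\to\infty$, and its
eigenvectors can be computed by Wiener--Hopf factorization. Starting from a finite
rank Hankel operator $A_0$, we add kernels with poles near $\T$ and let $\psi^2$ run
around thin ellipses on short arcs. The data can be tuned so that every point of a
certain region is nearly an eigenvalue of $T$. We then place true eigenvalues at
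prescribed points near $\T$, and show that their eigenvectors nearly span the range of $A_0$.

Adding distant antidiagonals to a Hankel matrix goes back to \cite{Megretskii}, and
almost orthogonal reproducing kernels are used in \cite{MT}. Placing eigenvalues at the
solutions of an equation such as $z^n=\alpha$, so as to control the $n$-th power, is an
idea from the conversion step of \cite{Walmsley}.

\section{Proof of the Main Results}

The first observation is well known for symmetric operators; see
\cite[Proposition 13.14]{Shkarin}.

\begin{proposition}\label{nowm}
If $H$ is a Hankel operator, then $H\oplus H$ has no cyclic vector. In particular, $H$
is not weakly mixing.
\end{proposition}
\begin{proof}
If $(x,y)\neq0$, then $(f,g)\mapsto[f,y]-[g,x]$ is a nonzero bounded functional which
vanishes at every $(H^nx,H^ny)$.
\end{proof}

Write $(u\otimes v)f=[f,v]u$ and $K_w(\zeta)=(1-w\zeta)^{-1}$ for $w\in\D$. Then
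$[f,K_w]=f(w)$, and $K_w\otimes K_w$ is the Hankel operator with $\gamma_n=w^n$. We
call $A$ \emph{simple} if
\begin{align}\label{simple}
A=\sum_{j=1}^d a_j\,K_{w_j}\otimes K_{w_j}
\end{align}
with distinct $w_j\in\D$ and nonzero $a_j$. Its range is the span of the $K_{w_j}$.
For $\phi\in H^2$ we put $A^\phi=\sum_j a_j\phi(w_j)^2K_{w_j}\otimes K_{w_j}$.

\begin{lemma}\label{transfer}
Let $A$ be simple, let $\psi\in L^\infty$ be even, and let $T=T_{A,\psi}$. Put
\[
A_N=A+H_{\zeta^N\psi},\qquad U_N(f,g)=f+P_+(\zeta^N\tilde g).
\]
\begin{itemize}
\item[(a)] For each $n$, $A_N^nU_N-U_NT^n\to0$ strongly as $N\to\infty$.
\item[(b)] Let $t>\|\psi\|_\infty$, and let $\chi$ be an outer function with
$|\chi|^{-2}=1-|\psi|^2/t^2$. If $\|A^\chi\|\leqslant t$, then
$\limsup_N\|A_N\|\leqslant t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $f\in H^2$ we have $A_Nf=U_N(Af,\psi f)$. For $g\in L^2$, the vector
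$g_N=P_+(\zeta^N\tilde g)$ tends weakly to $0$ and $\|g_N-\zeta^N\tilde g\|\to0$.
Hence $Ag_N\to0$ and $H_{\zeta^N\psi}g_N\to P_+(\psi g)$. This is the case $n=1$. The
general case follows by induction, since $\sup_N\|A_N\|<\infty$.

(b) Writing $f\in H^2$ as $\chi f_0$, we get
\begin{align}\label{form}
|[Af,f]|=|[A^\chi f_0,f_0]|\leqslant t\|f_0\|^2=t\|f\|^2-t^{-1}\|\psi f\|^2 .
\end{align}
By symmetry and polarization, $\|A_N\|$ is the supremum of $|[A_Nf,f]|$ over unit
vectors $f$. Moreover $[A_Nf,f]=[Af,f]+\int\zeta^{-N}\psi f^2\,dm$. Take unit vectors
$f_N\in H^2$, and any subsequence along which $f_N\to f$ and $\zeta^{-N}f_N\to g$ weakly.
Put $h_N=f_N-f-\zeta^Ng$. Then $h_N$ and $\zeta^{-N}h_N$ tend weakly to $0$, and
$\|h_N\|^2\to1-\|f\|^2-\|g\|^2$. Expanding $f_N^2$ and using the Riemann--Lebesgue lemma gives
\[
[A_Nf_N,f_N]=[Af,f]+2\int\psi fg\,dm+\int\zeta^{-N}\psi h_N^2\,dm+o(1).
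\]
Since $2\|\psi f\|\|g\|\leqslant t^{-1}\|\psi f\|^2+t\|g\|^2$, \eqref{form} bounds the
modulus of the right side by $t(\|f\|^2+\|g\|^2+\|h_N\|^2)+o(1)=t+o(1)$.
\end{proof}

For an even function $L\in L^\infty$ put
\[
L_+(w)=\frac12\int_\T\frac{\zeta+w}{\zeta-w}L(\zeta)\,dm(\zeta),
\]
so that $L=L_++\tilde L_+$ almost everywhere on $\T$.

\begin{lemma}\label{eigen}
Let $A$ be simple, $z\neq0$, and let $\psi,L\in L^\infty$ be even with
$e^L=1-\psi^2/z^2$. Suppose that $\phi=e^{-L_+}$ and $1/\phi$ belong to $H^2$. If
$A^\phi h=zh$, then $v=(\phi h,\psi\phi h/z)$ satisfies $T_{A,\psi}v=zv$.
\end{lemma}
\begin{proof}
The second components agree. The first component of $T_{A,\psi}v-zv$ is
\[
A(\phi h)-zP_+(e^L\phi h)=A(\phi h)-P_+(\tilde\phi^{-1}zh).
\]
Now $zh=\sum_ja_j\phi(w_j)^2h(w_j)K_{w_j}$ and
$P_+(\tilde\phi^{-1}K_w)=\phi(w)^{-1}K_w$. So both terms on the right equal
$\sum_ja_j\phi(w_j)h(w_j)K_{w_j}$.
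\end{proof}

Next we describe the curve followed by $\psi^2$. Given $0<s_1<1<s_2$ and $\rho>1$, put
\[
\ell=\frac{s_2-s_1}4,\qquad S(\tau)=\frac{s_1+s_2}2-\ell(\tau+\tau^{-1}),\qquad
E(\theta)=S(\rho e^{i\theta}).
\]
For $0\leqslant\theta\leqslant2\pi$, $E(\theta)$ traces an ellipse with foci $s_1,s_2$,
starting from its left vertex. Its interior is
$\mathcal E=\{S(\tau):\rho^{-1}<|\tau|<\rho\}$. We assume that
$\overline{\mathcal E}$ lies in the open right half-plane, and we put
\[
\Omega=\{z:\operatorname{Re}z>0,\ z^2\in\mathcal E\},\qquad
\mathcal O=\{z:z^2\notin[0,E(0)]\cup\partial\mathcal E\}.
\]
For $z\in\mathcal O$, let $L(z,\theta)$ be the logarithm of $1-E(\theta)/z^2$ which is
continuous in $\theta\in[0,2\pi]$ and satisfies $|\operatorname{Im}L(z,0)|<\pi$. It is
analytic in $z$. For a real continuous function $u$ on $[0,2\pi]$ with mean zero, define
\[
\Lambda_u(z)=\exp\Bigl(-\frac12\int_0^{2\pi}L(z,\theta)(1+u(\theta))\dth\Bigr).
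\]

\begin{lemma}\label{ellipse}
\begin{itemize}
\item[(a)] If $z\in\mathcal O$ and $z^2\notin\mathcal E$, then
$\sqrt{\ell\rho}\,|\Lambda_0(z)|<|z|$.
\item[(b)] Let $\Omega^*\supset\overline\Omega$ be a domain in the right half-plane.
To each $p\in H^\infty(\Omega^*)$ one can assign a function $u$ as above and a
constant $c$ such that
\[
c\,\Lambda_u(z)=ze^{p(z)},\qquad z\in\Omega .
\]
They depend continuously on $p$ in the uniform norms, and $u=0$,
$c=i\sqrt{\ell\rho}$ for $p=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the identity
\begin{align}\label{factor}
S(\tau)-E(\theta)=\ell\rho e^{i\theta}
(1-\tau\rho^{-1}e^{-i\theta})(1-\tau^{-1}\rho^{-1}e^{-i\theta}).
\end{align}
For $|\tau|>\rho$ it gives
\begin{align}\label{outside}
\int_0^{2\pi}\log|S(\tau)-E(\theta)|\dth=\log(\ell|\tau|).
\end{align}
Taking $S(\tau)=z^2$, we get $\sqrt{\ell\rho}\,|\Lambda_0(z)|=|z|(\rho/|\tau|)^{1/2}$,
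which proves (a).

For $z\in\Omega$ and $z^2=S(\tau)$, \eqref{factor} gives
\begin{align}\label{inside}
L(z,\theta)=\log\frac{\ell\rho}{z^2}+i\theta
-\sum_{j\geqslant1}\frac{\tau^j+\tau^{-j}}{j\rho^j}e^{-ij\theta},
\end{align}
with the principal logarithm. Indeed, both sides are continuous logarithms of the same
function on $\Omega\times[0,2\pi]$, and both are real at $(1,0)$. There is
$\rho_1>\rho$, depending only on $\Omega^*$, such that
\[
p(z)=p_0+\sum_{j\geqslant1}p_j(\tau^j+\tau^{-j}),\qquad
|p_j|\leqslant\|p\|_\infty\rho_1^{-j}.
\]
Put
\[
u(\theta)=4\operatorname{Re}\sum_{j\geqslant1}j\rho^jp_je^{ij\theta},\qquad
c=i\sqrt{\ell\rho}\,\exp\Bigl(p_0+\frac i2\int_0^{2\pi}\theta u(\theta)\dth\Bigr).
\]
By \eqref{inside},
\[
\int_0^{2\pi}L(z,\theta)(1+u(\theta))\dth
=\log\frac{\ell\rho}{z^2}+i\pi+i\int_0^{2\pi}\theta u(\theta)\dth-2(p(z)-p_0),
\]
and (b) follows.
\end{proof}

In the basis $K_{w_j}$ of its range, the operator \eqref{simple} has the matrix
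$\operatorname{diag}(a_j)G$, where $G=((1-w_iw_j)^{-1})_{i,j}$. By Cauchy's determinant
formula, all principal minors of $G$ are nonzero. So the eigenvalues
$\lambda_1,\dots,\lambda_d$ of this matrix are nonzero. We call $A$ \emph{regular} if
$|\lambda_k|\neq1$ for all $k$ and $\lambda_k/\lambda_l\notin\mathbb R$ for $k\neq l$.
In that case the range has a basis $e_1,\dots,e_d$ with
\begin{align}\label{diag}
[e_k,e_l]=\delta_{kl},\qquad A=\sum_k\lambda_k\,e_k\otimes e_k,
\end{align}
because $A$ is symmetric and the form is nondegenerate on its range.

\begin{lemma}\label{generic}
For fixed $w_1,\dots,w_d$, the operator \eqref{simple} is regular for a dense set of
$(a_j)\in\C^d$.
\end{lemma}
\begin{proof}
Let $G_k$ be the leading principal minors of $G$, with $G_0=1$. If $a_j=s^j$ and
$s\to0$, the $k$-th elementary symmetric function of the eigenvalues is asymptotic to
$s^{k(k+1)/2}G_k$. So the eigenvalues are asymptotic to $s^kG_k/G_{k-1}$. Hence, for each
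$\tau\neq0$, the polynomial $\prod_{k\neq l}(\lambda_k-\tau\lambda_l)$ in $(a_j)$ is not
identically zero. It follows that, on a dense open set, the eigenvalues are distinct
and their ratios are locally nonconstant holomorphic functions. Such functions are
nonreal on a dense open set. Multiplying by a real number close to $1$, we also get
$|\lambda_k|\neq1$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{key}
Let $M>1$, let $A_0$ be regular with $\|A_0\|<M$, let $x,y$ lie in the range of $A_0$,
and let $\varepsilon>0$. For every sufficiently large $n$ there are
$H\in\mathcal B_M$ and $x'\in H^2$ such that
\[
\|x'-x\|<\varepsilon,\qquad\|H^nx'-y\|<\varepsilon,\qquad\|H1-A_01\|_2<\varepsilon,
\]
and $|(H1)(z)-(A_01)(z)|<\varepsilon$ for all $z\in\D$ with $|z-1|\geqslant\varepsilon$.
\end{proposition}
\begin{proof}
Let $w_j$, $\lambda_k$, $e_k$ be as in \eqref{simple} and \eqref{diag} for $A_0$, and put
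$\nu_k=\lambda_k/|\lambda_k|$. After a small change of $x$ and $y$, we may assume that
\[
x=\sum_kx_ke_k,\qquad y=\sum_k\alpha_kx_ke_k,\qquad\alpha_k\neq0 .
\]

\emph{Step 1. Choices independent of $n$.}
Take $t$ with $\max(1,\|A_0\|)<t<M$. Take $0<s_1<s_2<t^2$ such that $1$ and all
$|\lambda_k|^2$ lie in $(s_1,s_2)$. The points $\nu_k^2$ are distinct. So there is a
narrow open sector $\Sigma$ around $(0,\infty)$, inside the right half-plane, such that the
sectors $\nu_k^2\Sigma$ are pairwise disjoint. Take $\rho>1$ so close to $1$ that
$\overline{\mathcal E}\subset\Sigma\cap\{|s|<t^2\}$ and
\begin{align}\label{normcond}
\int_0^{2\pi}\log(t^2-|E(\theta)|)\dth>\log(\ell\rho).
\end{align}
This is possible because \eqref{normcond} holds for $\rho=1$, by \eqref{outside}
with $S(\tau)=t^2$.

The domains $\Omega_k=\nu_k\Omega$ are disjoint, and $\Omega_k$ contains $\lambda_k$ and
$\nu_k$. If $z\in\Omega_k$, then $z/\nu_l\in\mathcal O$ for all $l$, and
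$(z/\nu_l)^2\notin\mathcal E$ for $l\neq k$.

Let $\Phi$ map $\Omega$ conformally onto $\D$ with $\Phi(1)=0$, and put
$\Phi_k(z)=\Phi(z/\nu_k)$. Then $b_k=|\Phi_k(\lambda_k)|\in(0,1)$. Choose $r<1<R$ so close
to $1$ that $b_kR<r^2$ for all $k$, and that $\Phi$ extends to a conformal map onto $R\D$ of a
domain $\Omega^*\supset\overline\Omega$ in the right half-plane. Such an extension
exists because $\partial\Omega$ is analytic. Since $(b_k/r)^2<b_k/R$, there are numbers
$r_k<b_k<b_k'<r$ and $\sigma_k$ with
\begin{align}\label{window}
(b_k'/r)^2<\sigma_k<r_k/R .
\end{align}
Put $\Delta_k=\{z\in\Omega_k:|\Phi_k(z)|\leqslant r\}$. Let $D_k\subset\Omega_k$ be an open disc
centred at $\lambda_k$ on whose closure $r_k<|\Phi_k|<b_k'$.

Finally, choose distinct points $\omega_k\in\T$ with $\operatorname{Im}\omega_k>0$,
$|\omega_k-1|<\varepsilon/2$ and
\begin{align}\label{couple}
e_k(\omega_k)+e_k(\bar\omega_k)\neq0 .
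\end{align}
This is possible because $e_k+\tilde e_k$ is a nonzero rational function on $\T$.

\emph{Step 2. A family of models.}
Put $\eta=1/n$, and define integers $J_k$ by
$\sigma_k^{J_k+1}<\eta\leqslant\sigma_k^{J_k}$. Thus $J_k\asymp\log n$. Let $\mathcal Q$ be
the compact convex set of tuples $Q=(Q_1,\dots,Q_d)$ of polynomials with
\[
\deg Q_k<J_k,\qquad\max_{|w|\leqslant R}|Q_k(w)|\leqslant1/\log n .
\]
All asymptotic estimates below refer to $n\to\infty$. They are uniform in
$Q\in\mathcal Q$ and in $z\in\bigcup_k\Delta_k$, unless $z$ is restricted further.

Let $u_k,c_k$ correspond to $p=Q_k\circ\Phi$ in Lemma \ref{ellipse}(b). Then
$\|u_k\|_\infty\to0$ and $c_k\to i\sqrt{\ell\rho}$. Let $\mathcal P(\beta)$ be the Poisson
kernel at the point $1-\eta$, evaluated at $e^{i\beta}$. Define $\beta_0>0$ by
$\int_0^{\beta_0}\mathcal P\,\frac{d\beta}{2\pi}=\frac14$. Then $\beta_0\asymp\eta$ and
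$\mathcal P=O(1/\eta)$. For $|\beta|\leqslant\beta_0$, define
$\theta_k(\beta)\in[0,2\pi]$ by
\[
\int_0^{\theta_k(\beta)}(1+u_k(\theta))\dth
=4\int_{|\beta|}^{\beta_0}\mathcal P(\beta')\frac{d\beta'}{2\pi}.
\]
The function $\theta_k$ is symmetric about $0$, vanishes at $\pm\beta_0$, and has
Lipschitz constant $O(1/\eta)$. For continuous $F$,
\begin{align}\label{push}
\int_{-\beta_0}^{\beta_0}F(\theta_k(\beta))\mathcal P(\beta)\frac{d\beta}{2\pi}
=\frac12\int_0^{2\pi}F(\theta)(1+u_k(\theta))\dth .
\end{align}
The arcs $I_k=\{\omega_ke^{i\beta}:|\beta|\leqslant\beta_0\}$ and their reflections in the
real axis are $2d$ arcs of length $\asymp\eta$, at mutual distances bounded below.
Let $\psi$ and $L_z$ be the even functions which vanish off these arcs and satisfy
\[
\psi(\omega_ke^{i\beta})=\nu_k\sqrt{E(\theta_k(\beta))},\qquad
L_z(\omega_ke^{i\beta})=L(z/\nu_k,\theta_k(\beta)),\qquad|\beta|\leqslant\beta_0 .
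\]
Then $\|\psi\|_\infty<t$ and $e^{L_z}=1-\psi^2/z^2$. Put $\xi_k=(1-\eta)\omega_k$ and
$\kk_w=(1-|w|^2)^{1/2}K_w$, and define
\[
A=A_0+\sum_k\nu_kc_k\bigl(\kk_{\xi_k}\otimes\kk_{\xi_k}
+\kk_{\bar\xi_k}\otimes\kk_{\bar\xi_k}\bigr),\qquad T=T_{A,\psi}.
\]

\emph{Step 3. The Wiener--Hopf factor.}
Let $\phi_z=\exp(-(L_z)_+)$. We claim that
\begin{align}\label{phi}
\phi_z^{\pm1}\in H^2,\qquad\|\phi_z-1\|_2=O(\sqrt\eta).
\end{align}
Let $I$ be one of the $2d$ arcs, with endpoints $\zeta_1,\zeta_2$. The function $L_z$ is
$O(1)$ and has Lipschitz constant $O(1/\eta)$ on $I$. It takes the same value $L^*$ at both
endpoints, and by compactness $|\operatorname{Im}L^*|\leqslant2\pi\kappa$ for a constant
$\kappa<1/2$. The conjugate function of $(L_z-L^*)1_I$ is $O(1)$, because this function
is Lipschitz on $\T$ with constant $O(1/\eta)$ and has support of length $O(\eta)$. The
conjugate function of $1_I$ is $\pm\frac1\pi\log|(\zeta-\zeta_1)/(\zeta-\zeta_2)|$. If
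$\delta(\zeta)$ is the distance from $\zeta$ to the set of all endpoints, we obtain
\[
|\phi_z(\zeta)|^{\pm1}\leqslant C(1+\eta/\delta(\zeta))^\kappa,\qquad\zeta\in\T .
\]
Where $\delta(\zeta)\geqslant C\eta$, the definition of $(L_z)_+$ gives
$|\phi_z(\zeta)-1|\leqslant C'\eta/\delta(\zeta)$. Since $\phi_z$ is outer, these two bounds
prove \eqref{phi}. The same argument applies on any compact subset of $\Omega_k$. So
$z\mapsto\phi_z\in H^2$ is locally bounded, and hence analytic, on $\Omega_k$.

Clearly $\phi_z(w_j)=1+O(\eta)$. At $\zeta=\omega_le^{i\beta}$, the kernel
$(\zeta+\xi_l)/(\zeta-\xi_l)$ is $\mathcal P(\beta)$ plus an odd function of $\beta$. The
odd part contributes nothing to the integral over $I_l$, and the other arcs contribute
$O(\eta)$. The same holds for $\bar\xi_l$. By \eqref{push}, both $\phi_z(\xi_l)^2$ and
$\phi_z(\bar\xi_l)^2$ equal $\Lambda_{u_l}(z/\nu_l)+O(\eta)$. Put
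\[
\mu_l(z)=\nu_lc_l\Lambda_{u_l}(z/\nu_l),\qquad
q_l^\pm=(\kk_{\xi_l}\pm\kk_{\bar\xi_l})/\sqrt2 .
\]
Then, in operator norm,
\begin{align}\label{Az}
A_z:=A^{\phi_z}=A_0+\sum_l\mu_l(z)\,(q_l^+\otimes q_l^++q_l^-\otimes q_l^-)+O(\eta).
\end{align}
Lemma \ref{ellipse} shows that, for $z\in\Delta_k$ and large $n$,
\begin{align}\label{mu}
\mu_k(z)=ze^{Q_k(\Phi_k(z))},\qquad
|z|-|\mu_l(z)|\geqslant\mathrm{const}>0\quad(l\neq k).
\end{align}

\emph{Step 4. Placing the eigenvalues.}
The $3d$ vectors $e_l,q_l^\pm$ form a basis of the range $X$ of $A$, which contains the range of
$A_z$. The $q_l^\pm$ are asymptotically orthonormal and tend weakly to $0$. So the
coordinate norm on $X$ is uniformly equivalent to the norm of $H^2$. We have
$[q_l^\pm,q_l^\pm]=\pm1+O(\eta)$, all other pairings of two of the $q_l^\pm$ are $O(\eta)$, and
\begin{align}\label{qe}
[q_l^\pm,e_j]=\sqrt\eta\,\bigl(e_j(\omega_l)\pm e_j(\bar\omega_l)\bigr)+O(\eta).
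\end{align}
By \eqref{Az},
\begin{align}\label{columns}
A_ze_l=\lambda_le_l+O(\sqrt\eta),\qquad
A_zq_l^\pm=\pm\mu_l(z)q_l^\pm+\sum_j\lambda_j[q_l^\pm,e_j]e_j+O(\eta).
\end{align}

Fix $k$, let $z\in\Delta_k$, and write $q=q_k^+$. Let $\Pi$ be the projection of $X$ which
deletes the $q$-coordinate, and let $A_z'=\Pi A_z|_{\Pi X}$. Up to $O(\sqrt\eta)$, the matrix
of $z-A_z'$ is diagonal, with entries
\[
z-\lambda_l\ \ (1\leqslant l\leqslant d),\qquad z\pm\mu_l(z)\ \ (l\neq k),\qquad z+\mu_k(z).
\]
By \eqref{mu}, all of them except $z-\lambda_k$ stay away from $0$ on $\Delta_k$. So
$(z-A_z')^{-1}=O(1)$ on $\Delta_k\setminus D_k$. By Rouch\'e's theorem,
$\det(z-A_z')$ has exactly one zero $\lambda_k'$ in $D_k$, and it is simple. Put
\[
h_k(z)=q+(z-A_z')^{-1}\Pi A_zq .
\]
This function is analytic on $\Delta_k$, except for at most a simple pole at $\lambda_k'$,
and $(z-A_z)h_k(z)$ is a multiple of $q$. On $\Delta_k\setminus D_k$, \eqref{mu} and
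\eqref{columns} give
\begin{align}
h_k(z)&=q+\sum_j\frac{\lambda_j[q,e_j]}{z-\lambda_j}\,e_j+O(\eta),\label{h}\\
(z-A_z)h_k(z)&=z\bigl(1-e^{Q_k(\Phi_k(z))}+\mathcal R_k(z)\bigr)q,\qquad
\mathcal R_k(z)=O(\eta).\label{residual}
\end{align}
The bound on $\mathcal R_k$ uses that $h_k(z)-q$ and all off-diagonal entries of $A_z$ are
$O(\sqrt\eta)$. The function $\mathcal R_k$ is analytic on $\{|\Phi_k|\leqslant r_k\}$,
and its values there depend continuously on $Q$.

Let $Z_k$ consist of $J_k$ solutions of $z^n=\alpha_k$ nearest to $\nu_k$. They lie within
$O(J_k\eta)$ of $\nu_k$. Since $J_k^2\eta\to0$, the polynomial
$B_k(w)=\prod_{z\in Z_k}(w-\Phi_k(z))$ satisfies
\begin{align}\label{B}
|B_k(w)|\asymp|w|^{J_k},\qquad|w|\geqslant r_k .
\end{align}
Let $Q_k^*$ be the polynomial of degree less than $J_k$ which interpolates
$F_k=\log(1+\mathcal R_k\circ\Phi_k^{-1})$ at the zeros of $B_k$. By Hermite's formula,
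\[
Q_k^*(w)=\frac1{2\pi i}\int_{|s|=r_k}\frac{B_k(s)-B_k(w)}{B_k(s)(s-w)}F_k(s)\,ds .
\]
Hence
\[
\max_{|w|\leqslant R}|Q_k^*(w)|\leqslant C\eta(R/r_k)^{J_k}\leqslant C(\sigma_kR/r_k)^{J_k}.
\]
By \eqref{window}, this is bounded by a negative power of $n$. So, for large $n$, the
continuous map $Q\mapsto(Q_1^*,\dots,Q_d^*)$ sends $\mathcal Q$ into itself. By Brouwer's
theorem it has a fixed point, which we use from now on. Then \eqref{residual} gives
\begin{align}\label{placed}
A_zh_k(z)=zh_k(z),\qquad z\in Z_k,\quad1\leqslant k\leqslant d .
\end{align}

\emph{Step 5. The eigenvectors nearly span $(e_k,0)$.}
For $h\in X$ put $V_zh=(\phi_zh,\psi\phi_zh/z)$. We have
$\|q_l^\pm\|_\infty=O(\eta^{-1/2})$ and $\|\psi\|_2=O(\sqrt\eta)$. So \eqref{phi} gives
\[
\|V_z\|=O(1),\qquad V_ze_j=(e_j,0)+O(\sqrt\eta).
\]
The function $v_k(z)=V_zh_k(z)$ is analytic on $\Delta_k$, except for at most a simple pole
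at $\lambda_k'$, and it is $O(1)$ on $\Delta_k\setminus D_k$. By \eqref{placed} and
Lemma \ref{eigen}, $Tv_k(z)=zv_k(z)$ for $z\in Z_k$. Therefore $T^n=\alpha_kI$ on
\[
Y_k=\operatorname{span}\{v_k(z):z\in Z_k\}.
\]
We compute the residue $\mathbf r_k$ of $v_k$ at $\lambda_k'$ by integrating over
$\partial D_k$. The term $V_zq$ is analytic, so \eqref{h} gives
\begin{align}\label{res}
\mathbf r_k=\lambda_k[q_k^+,e_k]\,(e_k,0)+O(\eta).
\end{align}
By \eqref{couple} and \eqref{qe}, the coefficient here has modulus $\asymp\sqrt\eta$. On the
other hand, the residue theorem shows that
\[
\mathbf r_k-\frac{B_k(\Phi_k(\lambda_k'))}{2\pi i}
\int_{\partial\Delta_k}\frac{v_k(z)}{B_k(\Phi_k(z))}\,dz\ \in\ Y_k .
\]
By \eqref{B} and \eqref{window},
\[
\operatorname{dist}(\mathbf r_k,Y_k)\leqslant C(b_k'/r)^{J_k}
=o(\sigma_k^{J_k/2})=o(\sqrt\eta).
\]
Together with \eqref{res}, this yields $y_k\in Y_k$ with $y_k=(e_k,0)+o(1)$. The vector
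$v=\sum_kx_ky_k$ therefore satisfies
\begin{align}\label{orbit}
v=(x,0)+o(1),\qquad T^nv=\sum_k\alpha_kx_ky_k=(y,0)+o(1).
\end{align}

\emph{Step 6. Return to Hankel operators.}
Let $\chi$ be as in Lemma \ref{transfer}(b), with $\chi(0)>0$. Then $\chi(w_j)\to1$. By
\eqref{push}, both $|c_k\chi(\xi_k)^2|$ and $|c_k\chi(\bar\xi_k)^2|$ tend to
\[
t'=t\sqrt{\ell\rho}\,\exp\Bigl(-\frac12\int_0^{2\pi}\log(t^2-|E(\theta)|)\dth\Bigr),
\]
and $t'<t$ by \eqref{normcond}. The vectors $\kk_{\xi_k},\kk_{\bar\xi_k}$ are asymptotically
orthonormal and tend weakly to $0$, while $A_0$ has finite rank. Hence
\[
\limsup_{n\to\infty}\|A^\chi\|\leqslant\max(\|A_0\|,t')<t .
\]
For every $N$,
\[
(A_N1-A_01)(z)=\sum_k\nu_kc_k(1-|\xi_k|^2)\bigl(K_{\xi_k}(z)+K_{\bar\xi_k}(z)\bigr)
+\int_\T\frac{\zeta^N\psi(\zeta)}{1-\bar\zeta z}\,dm(\zeta).
\]
Uniformly in $N$, this function is $O(\sqrt\eta)$ in $H^2$ and $O(\eta)$ on
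$\{z\in\D:|z-1|\geqslant\varepsilon\}$. Fix any sufficiently large $n$. We have
$\|U_N\|\leqslant2$ and $U_N(f,0)=f$. So Lemma \ref{transfer} and \eqref{orbit} show that
$H=A_N$ and $x'=U_Nv$ have all the required properties once $N$ is large.
\end{proof}

\begin{theorem}\label{main1}
Let $M>1$. The hypercyclic operators form a dense $G_\delta$ subset of $\mathcal B_M$, and
none of them is weakly mixing. More generally, let $\mathcal N$ be any infinite set of
positive integers. Then, for all $H$ in a dense $G_\delta$ subset of $\mathcal B_M$, there is
$x\in H^2$ such that $\{H^nx:n\in\mathcal N\}$ is dense.
\end{theorem}
\begin{proof}
For nonempty open sets $U,V\subset H^2$, let $\mathcal G(U,V)$ be the set of
$H\in\mathcal B_M$ such that $H^nU$ meets $V$ for some $n\in\mathcal N$. It is open, since
$H\mapsto H^nx$ is continuous on $\mathcal B_M$. We show that it is dense.

Let $H\in\mathcal B_M$ and $0<s<1$. The Hankel operator $H^{(s)}$ with entries
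$s^n\gamma_n$ is obtained by multiplying $H$ on both sides by $\operatorname{diag}(s^j)$. So
$\|sH^{(s)}\|<M$, and $sH^{(s)}\to H$ in $\mathcal B_M$ as $s\to1$. Comparing entries gives
\[
H^{(s)}=\int_\T(H1)(\sqrt s\,\bar\omega)\,
K_{\sqrt s\omega}\otimes K_{\sqrt s\omega}\,dm(\omega).
\]
The Riemann sums converge in operator norm, and their generating functions converge
uniformly on $\overline\D$. The $K_w$ span a dense subspace of $H^2$. So we may add finitely many
terms $K_w\otimes K_w$ with small coefficients to make the range meet both $U$ and $V$.
By Lemma \ref{generic}, $H$ is thus a limit of regular operators $A_0$ with $\|A_0\|<M$
whose ranges meet $U$ and $V$. By Proposition \ref{key}, each such $A_0$ lies in the closure
of $\mathcal G(U,V)$.

Let $(W_i)$ be a countable base of nonempty open sets of $H^2$. By Baire's theorem,
$\mathcal G=\bigcap_{i,j}\mathcal G(W_i,W_j)$ is a dense $G_\delta$ subset of $\mathcal B_M$.
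If $H\in\mathcal G$, then each set $\bigcup_{n\in\mathcal N}H^{-n}(W_j)$ is open and dense,
and any $x$ in their intersection has the required property. When $\mathcal N$ consists of
all positive integers, $\mathcal G$ is exactly the set of hypercyclic operators in
$\mathcal B_M$, by Birkhoff's transitivity theorem \cite[Theorem 1.2]{BM}. The assertion
about weak mixing is Proposition \ref{nowm}.
\end{proof}

\begin{remark}
Two comments on Theorem \ref{main1}.
\begin{itemize}
\item No contraction is hypercyclic, so the condition $M>1$ is necessary.
\item The matrix of $H^*$ is the complex conjugate of the matrix of $H$. Hence $H^*$ is
hypercyclic whenever $H$ is.
\end{itemize}
\end{remark}

If $H1$ is continuous on $\overline\D$, then $H$ is compact by Hartman's theorem
\cite{Peller}, and compact operators are never hypercyclic \cite[Chapter 1]{BM}. A single
discontinuity is enough.

\begin{theorem}\label{main2}
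For every $M>1$ there is a hypercyclic Hankel operator $H$ with $\|H\|\leqslant M$ whose
generating function extends continuously to $\overline\D\setminus\{1\}$.
\end{theorem}
\begin{proof}
Let $\mathcal C_M$ be the set of $H\in\mathcal B_M$ for which $H1$ has such an extension. Give
it the topology generated by the metric of $\mathcal B_M$ and by uniform convergence of $H1$ on
compact subsets of $\overline\D\setminus\{1\}$. It is nonempty and completely metrizable, and
the sets $\mathcal G(U,V)\cap\mathcal C_M$ are open. By Baire's theorem it suffices to show
that they are dense.

For $H\in\mathcal C_M$, the approximation by regular operators $A_0$ in the previous proof
also holds in $\mathcal C_M$. Given such an $A_0$ and a small $\varepsilon>0$, let
$H'\in\mathcal G(U,V)$ be provided by Proposition \ref{key}. For $s$ close to $1$, the
operator $H'^{(s)}$ still lies in $\mathcal G(U,V)$. It belongs to $\mathcal C_M$, since its
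generating function is $(H'1)(sz)$. If $s$ is close enough to $1$, this function is within
$2\varepsilon$ of $A_01$, both in $H^2$ and uniformly on
$\{z\in\overline\D:|z-1|\geqslant2\varepsilon\}$. As $\varepsilon$ is arbitrary, density follows.
\end{proof}

\noindent\textbf{AI Disclosure.}
The results, proofs and text of this paper were produced by an AI system. They have not
been checked by a human referee or by a proof assistant.

\end{document}
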